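# An adjustable-length two-mirror cavity with multimode degeneracy to any order beyond the paraxial approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a design for an empty two-mirror cavity whose length may be adjusted between single-mode and multimode configurations, and whose multimode degeneracy survives aberrations to any prescribed order. The mirrors are deliberately astigmatic and have a polynomial shape. For each integer $d\ge2$, we prove from Maxwell's equations that all transverse modes up to order $N$ stay at their degenerate paraxial frequencies to within $O[N^d/(kL)^{d-1}+1/kL]$ free spectral ranges. Here $k$ is the wavenumber and $L$ the length. The confocal cavity has $d=2$, and correcting its primary aberrations gives $d=3$. The number of degenerate modes per family grows as $(kL)^{2-2/d}$, which approaches the limit $(kL)^2$ set by Weyl's law. Mirror shapes are given in closed form for $d=3$ and $d=4$. The results are theoretical and assume ideal mirrors.

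## 1. Introduction

Multimode cavity QED lets photons mediate interactions between atoms that are local as well as strong. The interaction is built from a superposition of degenerate transverse modes, so its range shrinks and its strength grows as more modes take part. This is the basis of proposals for quantum liquid crystals and glasses of intracavity atoms [1].

Kollár *et al.* [2] built a cavity that tunes *in situ* from single-mode to confocal operation around a Bose–Einstein condensate. They estimated that about $10^3$ modes lie within 50 MHz, and they left open how far this number can go. Later cavities of this type reached a cooperativity above 110 and a resolution of 1.7 μm [3], and a "4/7" geometry has realized an Ising spin glass [4]. All of these degeneracies hold only in the paraxial approximation. Fourth-order aberrations shift a mode of order $N$ by about $N^2/kL$ free spectral ranges, however well the spherical mirrors are made.

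Earlier remedies address this leading term. Arnaud discussed correcting the primary aberrations of degenerate cavities [5]. Zeppenfeld and Pinkse found the complete leading correction for axisymmetric mirrors and noted that a suitable design restores degeneracy at that order [6]. Jaffe *et al.* developed an aberration theory for general resonators, including aspheric intracavity lenses [7]. Lens-based cavity arrays now provide more than 500 degenerate sites at a finesse near $10^2$, with a field of view limited by field curvature [8]. Maxwell's fish eye is highly degenerate, but it fills the cavity with a graded dielectric [9]. To the best of our knowledge, no empty cavity has been shown to keep a two-dimensional mode family degenerate beyond fourth order.

We show that two identical mirrors can do so to any order. Section 2 states the result and describes the Gouy phases and mirror shape. Section 3 proves it for the electromagnetic field. Section 4 treats the multimode and single-mode configurations of an explicit example, and section 5 outlines prospects for cavity QED.

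## 2. Adjustable-length and astigmatic multimode cavity

The design must meet three requirements:

1. Every aberration that shifts a mode must be correctable by the mirror shape.
2. The Gouy phases must be rational, so that modes are degenerate, yet low-order aberrations must not couple degenerate modes.
3. Both polarizations must remain degenerate.

We first state what can be achieved and then take these in turn.

### 2.1 Degenerate families

The mirrors are perfect conductors at $z=\pm[L/2-h(x)]$, where $x=(x_1,x_2)$ and $|x|<\rho$. The sag $h$ is even in $x_1$ and in $x_2$, with radii of curvature $R_1,R_2$. Define $g_i=\cos\theta_i=1-L/R_i$, with $0<\theta_i<\pi$. In the paraxial approximation, the TEM$_{l,m}$ modes resonate at

$$
kL=\pi q+(l+\tfrac12)\theta_1+(m+\tfrac12)\theta_2 ,\qquad q\in\mathbb Z. \tag{1}
$$

When both $\theta_i/\pi$ are rational, the modes fall into $Q$ degenerate families per free spectral range. Here $Q$ is the index in $\mathbb Z^2$ of the lattice

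$$
\Lambda=\{j\in\mathbb Z^2:\ j_1\theta_1+j_2\theta_2\in\pi\mathbb Z\}.
$$

We call the least value of $|j_1|+|j_2|$ over nonzero $j\in\Lambda$ the *resonance order*.

To obtain a discrete spectrum, close the cavity with any smooth conducting wall outside the cylinder $|x|<\rho$. The fields constructed below never reach this wall. Let $\mathcal M(E,H)=(i\nabla\times H,-i\nabla\times E)$ be the self-adjoint Maxwell operator, with vanishing tangential $E$ on the boundary. Norms are $L^2$ norms.

**Theorem.** *Let $d\ge2$, and let $\theta_1,\theta_2$ be rational multiples of $\pi$ with resonance order at least $d$. There are a polynomial $h$ of degree at most $2d-2$ and constants $c_0,C>0$ with the following property.*

*Take any sufficiently large $k$ of the form (1) and any $N$ with $N+1\le c_0(kL)^{1-1/d}$. The superpositions of TEM$_{l,m}$ modes of that family, with $l+m\le N$ and either polarization, correspond linearly and one-to-one to fields $u$ in the domain of $\mathcal M$ such that*

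$$
\|(\mathcal M-k)u\|\le\frac{\varepsilon}{L}\|u\|,\qquad
\varepsilon=C\left[\frac{(N+1)^d}{(kL)^{d-1}}+\frac1{kL}\right]. \tag{2}
$$

*In particular, at least $N^2/Q-O(N)$ eigenvalues of $\mathcal M$ lie within $\varepsilon/L$ of $k$. Gouy phases of resonance order at least $d$ exist with $Q=\lceil d^2/2\rceil$, and for no smaller $Q$.*

The theorem covers every mode up to order $N$, which is what a local interaction requires. At fixed small $\varepsilon$, one may take $N\propto(kL)^{1-1/d}$, so each family holds of order $(kL)^{2-2/d}$ modes. By Weyl's law, a free spectral range contains on average only of order $(kL)^2$ modes. The exponent 2 therefore cannot be exceeded.

The bound is also useful for very narrow bands. With $N=(kL)^{1-2/d}$, it places of order $(kL)^{2-4/d}$ modes within $O(1/kL)$ free spectral ranges. For $d\geq5$, this far exceeds the $O(kL)$ modes that such a band holds on average. The linewidth of the cavity in [2] is on this scale.

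We set $L=1$ until section 4.

### 2.2 Stigmatic versus astigmatic mirrors

A ray that joins the point $x$ on one mirror to $x'$ on the other has length $D=[(1-\Sigma)^2+\Delta]^{1/2}$. Here $\Delta=|x-x'|^2$, and $\Sigma$ is the sum of the two sags. Let $\Sigma_n$ be the part of $\Sigma$ of degree $n$. In the absence of odd terms, $D=1+D_2+D_4+D_6+\cdots$, with

$$
\begin{aligned}
D_2&=\tfrac12\Delta-\Sigma_2,\qquad
D_4=-\Sigma_4+\tfrac12\Delta\Sigma_2-\tfrac18\Delta^2,\\
D_6&=-\Sigma_6+\tfrac12\Delta\Sigma_4+\tfrac12\Delta\Sigma_2^2-\tfrac38\Delta^2\Sigma_2+\tfrac1{16}\Delta^3 .
\end{aligned} \tag{3}
$$

Consider first a stable cavity with stigmatic mirrors of radii $R_a,R_b$ and arbitrary quartic terms. On a paraxial ray, each of the vectors $x$, $x'$ and $p=x'-x$ has the form $v=\mathrm{Re}(\lambda_ve^{i\varphi}Z)$, with a common unit vector $Z\in\mathbb C^2$. The action $I$ of the ray satisfies

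$$
2I=|\mathrm{Im}\,\lambda_x\bar\lambda_p|=|\mathrm{Im}\,\lambda_{x'}\bar\lambda_p| .
$$

Modes of order $N$ have $I=(N+1)/k$.

Average over $\varphi$ and over rotations about the axis. Each quartic sag becomes a multiple of $|x|^4$, and

$$
\langle|v|^2|v'|^2\rangle=\tfrac14|\lambda_v\lambda_{v'}|^2+\tfrac18\mathrm{Re}(\lambda_v^2\bar\lambda_{v'}^2)\,|Z\cdot Z|^2 .
$$

Helical rays have $Z\cdot Z=0$, and planar rays have $|Z\cdot Z|=1$. Three times the helical average minus twice the planar one is therefore $\frac12(\mathrm{Im}\,\lambda_v\bar\lambda_{v'})^2$. This vanishes for pure fourth powers, so only the middle term of $D_4$ contributes:

$$
3\langle D_4\rangle_{\rm helical}-2\langle D_4\rangle_{\rm planar}=\frac{I^2}{2}\left(\frac1{R_a}+\frac1{R_b}\right). \tag{4}
$$

The right side is the Petzval sum, and no quartic figuring changes it. Two concave stigmatic mirrors without cubic terms thus always leave a phase error of order $N^2/k$ per pass. The exception $R_a=-R_b$ agrees with the formula of [6].

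The obstruction arises because equal Gouy phases let helical and planar rays persist separately. Once the phases differ, the relative phase of the two transverse oscillations advances from pass to pass and averages out. The astigmatism that was an imperfection in [2] is therefore what allows requirement 1 to be met.

### 2.3 Choice of Gouy phases

Suppose the resonance order is at least $d$. The open diamonds $|j_1|+|j_2|<d/2$, translated to the points of $\Lambda$, are disjoint and each has area $d^2/2$. Hence $Q\ge\lceil d^2/2\rceil$.

To attain this bound, let $w$ be the largest odd integer not exceeding $d$, and take

$$
Q=\lceil d^2/2\rceil,\qquad \theta_1=\pi/Q,\qquad\theta_2=w\pi/Q . \tag{5}
$$

For odd $d$, the lattice $\Lambda$ is then the perfect Lee code of Golomb and Welch [10].

To verify the resonance order, suppose that $j\in\Lambda$ and $0<|j_1|+|j_2|<d$. Then $j_1+wj_2$ is a multiple of $Q$ with modulus below $2Q$. It cannot vanish, since that would force $|j_1|+|j_2|\ge w+1\ge d$. We may thus assume that it equals $Q$.

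With $t=\lfloor d/2\rfloor$, we have $Q=wt+d-t$ and $w(t+1)-Q=d-t-1$. If $j_2\le t$, then $j_1\ge d-j_2$. If $j_2>t$, then $-j_1\ge d-t-1\ge d-j_2$. Both cases contradict $|j_1|+|j_2|<d$. This proves the last sentence of the theorem.

| $d$ | $Q$ | $\theta_1/\pi,\ \theta_2/\pi$ | $R_1/L,\ R_2/L$ | Degenerate orders $N$ |
|---|---|---|---|---|
| 2 (confocal) | 2 | 1/2, 1/2 | 1, 1 | $\propto(kL)^{1/2}$ |
| 3 | 5 | 1/5, 3/5 | 5.236, 0.764 | $\propto(kL)^{2/3}$ |
| 4 | 8 | 1/8, 3/8 | 13.14, 1.620 | $\propto(kL)^{3/4}$ |
| 5 | 13 | 1/13, 5/13 | 34.41, 1.549 | $\propto(kL)^{4/5}$ |

### 2.4 Mirror shape

The following recursion is a finite-order version of Treschev's construction of formally linearizable billiards [11]. His construction requires nonresonant phases, which give no degenerate families. We need only the absence of resonances below order $d$.

Let $\zeta=(x,\xi)$ be the position and tangential momentum of a ray on a mirror. One pass is the canonical map $\mathcal B$ defined by $\xi=-\partial_xD$ and $\xi'=\partial_{x'}D$. Introduce action and angle variables through

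$$
x_i=\sqrt{2I_i/\sin\theta_i}\,\cos\varphi_i,\qquad \xi_i=-\sqrt{2I_i\sin\theta_i}\,\sin\varphi_i .
$$

The linear part $\mathcal R$ of $\mathcal B$ is then $\varphi_i\to\varphi_i+\theta_i$.

**Lemma 1.** *If the resonance order is at least $d$, there is a polynomial $h$ of degree at most $2d-2$ for which, near $\zeta=0$,*

$$
\mathcal B=\Phi\circ\mathcal R\circ\Psi\circ\Phi^{-1},\qquad \Psi(\zeta)=\zeta+O(|\zeta|^{2d-1}). \tag{6}
$$

*Here $\Phi(\zeta)=\zeta+O(|\zeta|^3)$ is canonical and commutes with both reflections $(x_i,\xi_i)\to-(x_i,\xi_i)$.*

*Proof.* Suppose that (6) holds with $n$ in place of $d$, where $2\le n<d$. For $n=2$ this is true with $\Phi$ the identity, because $h$ is even. The leading part of $\Psi(\zeta)-\zeta$ is the Hamiltonian vector field of a homogeneous polynomial $K$ of degree $2n$, which is invariant under both reflections.

Two operations change $K$ and leave all lower orders fixed. First, adding to $h$ a term $\eta(x)$ of degree $2n$ changes $D$ by $-\eta(x)-\eta(x')$ at leading order. This adds $\eta+\eta\circ\mathcal R$ to $K$. Second, composing $\Phi$ with the time-one flow of a reflection-invariant polynomial $\Gamma$ of degree $2n$ adds $\Gamma-\Gamma\circ\mathcal R$ to $K$.

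The average of $K$ over both angles is a combination of the monomials $I_1^aI_2^b$ with $a+b=n$. The average of $x_1^{2a}x_2^{2b}$ is a positive multiple of $I_1^aI_2^b$. Hence exactly one $\eta$, even in each variable, cancels the average of $K$.

Each remaining term depends on the angles as $e^{2ij\cdot\varphi}$, with $0<|j_1|+|j_2|\le n<d$. The map $\mathcal R$ multiplies it by $e^{2ij\cdot\theta}\neq1$, so a suitable $\Gamma$ removes it. This completes the induction. ∎

With $X_i=\sqrt{1-g_i}\,x_i$, the first two steps give (see the appendix)

$$
h=\frac{X_1^2+X_2^2}{2}+\frac{X_1^2X_2^2}{2}+\sum_i\left[\frac{1-2g_i}{12}X_i^4+\alpha_iX_i^6\right]+\sum_{i\ne j}\beta_{ij}X_i^4X_j^2, \tag{7}
$$

where

$$
\alpha_i=\frac{21g_i^3-21g_i^2+2g_i-1}{180g_i},\qquad
\beta_{ij}=\frac{5-2g_i+2g_i^2}{12}+\frac{(1-g_i)(1+g_i)^2}{6(g_i-g_j)} .
$$

With $(\theta_1,\theta_2)=(\pi/8,3\pi/8)$, equation (7) completely specifies a $d=4$ cavity.

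The recursion may be continued beyond degree $2d-2$ without affecting the theorem. It then removes every term except those with $0\ne j\in\Lambda$.

## 3. Electromagnetic modes of the cavity

We now pass from rays to fields. The method is that of quasimodes [12] and normal forms for Fourier integral operators [13]. Here it must hold uniformly up to high mode order, and it must include polarization.

### 3.1 Semiclassical tools

Write $\hbar=1/k$, and let $\mathrm{Op}$ denote Weyl quantization. A Fourier integral operator quantizes a canonical map. We call it *normalized* if its amplitude is $|\det\partial_x\partial_pS|^{1/2}$, where $S$ is the generating function.

We use the following standard facts [14, 15]. They hold on functions concentrated in a small fixed ball about $\zeta=0$, and all symbols are cut off outside a larger ball.

- **(a)** The propagator of $\mathrm{Op}(r)$, for real and possibly time-dependent $r$, is unitary. It is a normalized operator for the flow of $r$.
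- **(b)** Products and inverses of normalized operators are normalized operators for the composed maps. Two that quantize the same map agree up to $O(\hbar)$ and a constant phase. The phase is fixed by the values and Hessians of the phase functions at the origin.
- **(c)** $\mathrm{Op}(a)$ is bounded. Up to $O(\hbar)$ in norm, $\mathrm{Op}(a)\mathrm{Op}(b)=\mathrm{Op}(ab)$, and $F^{-1}\mathrm{Op}(a)F=\mathrm{Op}(a\circ\kappa)$ when $F$ quantizes $\kappa$. To the same accuracy, multiplying the amplitude of $F$ by $a$ amounts to composing with $\mathrm{Op}(a)$.

Let $\mathcal H_N$ be the span of the Hermite–Gaussian functions with $l+m\le N$ and either polarization. Set $\mu=\hbar(N+1)$. The hypothesis on $N$ gives $\mu\le c_0k^{-1/d}\to0$. Functions in $\mathcal H_N$ are therefore concentrated in any fixed ball about the origin, up to $O(\hbar^\infty)$.

**Lemma 2.** *If $a=O(|\zeta|^n)$ is smooth, then $\|\mathrm{Op}(a)\psi\|\le C\mu^{n/2}\|\psi\|$ for $\psi\in\mathcal H_N$.*

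*Proof.* The case $n=0$ is (c). Otherwise write $a=\sum_ja_j\zeta_j$ with $a_j=O(|\zeta|^{n-1})$. Then

$$
\mathrm{Op}(a_j\zeta_j)=\mathrm{Op}(a_j)\hat\zeta_j+\hbar\,\mathrm{Op}(a_j'),
$$

where $a_j'$ is a constant times a first derivative of $a_j$. The operator $\hat\zeta_j$ maps $\mathcal H_N$ to $\mathcal H_{N+1}$ with norm at most $C\mu^{1/2}$. Since $\hbar\le\mu\le1$, the claim follows by induction on $n$. ∎

### 3.2 Single-pass operator

Let $\mathcal F[f]$ be the exact forward-travelling solution of Maxwell's equations whose transverse electric field at $z=0$ is $f$. Its plane-wave components have direction $(p,\gamma)$, with $\gamma=\sqrt{1-p^2}$, and electric field $(f,-p\cdot f/\gamma)$.

Put $s=\frac12-h$. On the mirror $z=\pm s(x)$, the tangential field $E_\perp\pm E_z\nabla s$ equals

$$
T_\pm f(x)=\frac1{(2\pi\hbar)^2}\iint e^{i[(x-y)\cdot p\pm s(x)\gamma]/\hbar}\left(1\mp\frac{\nabla s\,p^T}{\gamma}\right)f(y)\,dy\,dp .
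$$

The generating function $S_\pm=x\cdot p\pm s\gamma$ carries a ray from the midplane to that mirror. It has $\det\partial_x\partial_pS_\pm=1\mp p\cdot\nabla s/\gamma$. Thus $T_\pm$ is a normalized operator with the additional real matrix amplitude

$$
A_\pm=\left(1\mp\nabla s\,p^T/\gamma\right)\left(1\mp p\cdot\nabla s/\gamma\right)^{-1/2}.
$$

The single-pass operator $U=T_+T_-^{-1}$ therefore satisfies

$$
U=U_0\,\mathrm{Op}(A_+A_-^{-1})+O(\hbar), \tag{8}
$$

where $U_0$ is a normalized scalar operator for $\mathcal B$. Both matrices are evaluated on the same ray.

In the paraxial limit, the kernel of $U_0$ is $(2\pi i\hbar)^{-1}e^{i(1+D_2)/\hbar}$. By Mehler's formula, this is the kernel of $e^{ik}M$, where

$$
M=\exp[-i(\theta_1\hat I_1+\theta_2\hat I_2)/\hbar].
$$

Let $V$ and $W$ be propagators that quantize $\Phi$ and $\Psi$. Because $\Psi$ is the identity up to $O(|\zeta|^{2d-1})$, scaling the nontrivial part of its generating function by $t\in[0,1]$ exhibits it as the flow of a Hamiltonian $r_t=O(|\zeta|^{2d})$. Lemma 1 and facts (a) and (b) then give

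$$
V^{-1}U_0V=e^{ik}MW+O(\hbar). \tag{9}
$$

### 3.3 Polarization

The power that a plane wave carries through a mirror, per unit area $d^2x$, is a positive quadratic form in its tangential electric field. The real matrix $G(\zeta)$ of this form depends only on $x$ and $\xi$. It is the same for both mirrors, and $G(0)=1$.

This power is $1\mp p\cdot\nabla s/\gamma$ times the power through unit area of the midplane. Hence $A_+^TG(\mathcal B\zeta)A_+=A_-^TG(\zeta)A_-$, since both sides equal the midplane form. It follows that

$$
G^{1/2}(\mathcal B\zeta)\,A_+A_-^{-1}\,G^{-1/2}(\zeta)
$$

is orthogonal. It equals the identity at $\zeta=0$, so it is a rotation $e^{\chi(\zeta)J}$, where $J$ generates rotations of the plane.

Either reflection reverses the sense of rotation. Each Taylor term of $\chi\circ\Phi$ therefore depends on the angles as $e^{ij\cdot\varphi}$ with $j_1$ and $j_2$ both odd. A term of degree below $d$ has $0<|j_1|+|j_2|<d$, so $e^{ij\cdot\theta}\ne1$. We can thus choose a real polynomial $\sigma$, with $\sigma(0)=0$, such that

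$$
\chi\circ\Phi+\sigma-\sigma\circ\mathcal R=O(|\zeta|^d).
$$

Define $Y=\mathrm{Op}(G^{-1/2})\,V\,\mathrm{Op}(e^{\sigma J})$. Plane rotations commute, so (8), (9) and (c) yield

$$
Y^{-1}UY=e^{ik}MW\,[1+\mathrm{Op}(b)]+O(\hbar),\qquad b=O(|\zeta|^d). \tag{10}
$$

The Gouy phases that decouple the aberrations thus also decouple the geometric rotation of polarization.

### 3.4 Reproduction of a mode after one pass

Let $\psi\in\mathcal H_N$ belong to the family at $k$, and suppose that all its components have the same parity of $q$. Equation (1) then says that $e^{ik}M\psi=(-1)^q\psi$.

Since $W$ is unitary, Duhamel's formula gives

$$
\|(W-1)\psi\|=\|(W^{-1}-1)\psi\|\le\hbar^{-1}\int_0^1\|\mathrm{Op}(r_t)\psi\|\,dt .
$$

The operators $Y$ and $T_\pm$ have amplitude 1 at the origin, so on our functions they preserve norms up to a factor $1+o(1)$. For $v=Y\psi$, equation (10) and Lemma 2 give

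$$
\|(-1)^qUv-v\|\le[1+o(1)]\,\hbar^{-1}\sup_t\|\mathrm{Op}(r_t)\psi\|+C(\mu^{d/2}+\hbar)\|\psi\| . \tag{11}
$$

By Lemma 2, the first term is at most $C\mu^d\hbar^{-1}\|\psi\|$. Moreover, $2\mu^{d/2}\le\mu^d/\hbar+\hbar$. The right side of (11) is therefore at most $C(\mu^d/\hbar+\hbar)\|\psi\|$, which has the form claimed in (2).

### 3.5 Standing waves

It remains to satisfy the boundary condition exactly. Put

$$
f=T_-^{-1}v,\qquad f_1=T_-^{-1}[(-1)^qUv-v].
$$

Let $\phi(z)$ be a smooth ramp that equals 1 near $z=-\frac12$ and 0 near $z=\frac12$. Define

$$
u_+=\mathcal F[f]+\phi\,\mathcal F[f_1],\qquad u=u_+-(-1)^qPu_+ ,
$$

where $P$ reflects an electromagnetic field in the midplane.

The tangential field of $u_+$ is $Uv$ on the mirror at positive $z$ and $(-1)^qUv$ on the other. The tangential field of $u$ therefore vanishes on both, up to $O(\hbar^\infty)$. By nonstationary phase, $u$ and its derivatives are also $O(\hbar^\infty)$ away from the axis. Cutting $u$ off inside $|x|<\rho$ and subtracting an extension of the remaining boundary value puts it in the domain of $\mathcal M$, at a cost $O(\hbar^\infty)\|\psi\|$.

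Only the ramp fails to solve Maxwell's equations. Indeed, $(\mathcal M-k)u_+$ equals $\phi'\mathcal F[f_1]$ multiplied by a constant matrix of norm one.

In each plane of constant $z$, the squared norm of $\mathcal F[f]$ is $2\|f\|^2[1+o(1)]$. Cross terms between the forward and backward waves oscillate as $e^{2ik\gamma z}$ and integrate to $O(\hbar)$. Taking $|\phi'|$ close to 1 over nearly the whole length, we obtain

$$
\frac{\|(\mathcal M-k)u\|}{\|u\|}\le[1+o(1)]\frac{\|f_1\|}{\|f\|-\|f_1\|}+O(\hbar^\infty). \tag{12}
$$

For small $c_0$, equation (11) ensures that $\|f_1\|\le\|f\|/2$. The map $\psi\mapsto u$ is then injective, and (2) follows.

The fields with even and odd $q$ have opposite parity under $P$, as do their residuals. They are therefore orthogonal, and (2) holds for all superpositions.

The family contains $N^2/2Q+O(N)$ pairs $(l,m)$, each with two polarizations. If fewer eigenvalues than this lay in $[k-\varepsilon,k+\varepsilon]$, some nonzero $u$ would be orthogonal to all their eigenfunctions and would violate (2). This proves the theorem. ∎

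## 4. Multimode and single-mode configurations

### 4.1 Multimode configuration

The constant in (2) can be found explicitly for the five-family cavity. It has $R_{1,2}=(3\pm\sqrt5)L$ and the shape (7). The appendix shows that the remaining sixth-order path error per pass, for $L=1$, is

$$
-0.00418\,I_1^2I_2\cos(4\varphi_1+2\varphi_2)-0.0464\,I_1I_2^2\cos(4\varphi_2-2\varphi_1). \tag{13}
$$

The Hamiltonian $r_t$ is minus this expression, up to $O(|\zeta|^8)$.

Each monomial in (13) quantizes to half the sum of a product of six ladder operators and its adjoint. The maximum of $I_1^2I_2$ on $I_1+I_2\le\mu$ is $4\mu^3/27$, so each has norm at most $[4/27+o(1)]\mu^3$ on $\mathcal H_N$. For $(kL)^{1/3}\ll N\ll(kL)^{2/3}$, the other terms in (11) are negligible. Equations (11) and (12) then give

$$
\varepsilon\le[0.0075+o(1)]\,\frac{N^3}{(kL)^2}. \tag{14}
$$

For comparison, a ray in the spherical confocal cavity visits $x,x',-x,-x'$. Equation (3) gives the known mean path error $-\frac14|x|^2|x'|^2\cos2\vartheta$, where $\vartheta$ is the angle between $x$ and $x'$ [16]. Its extreme values are $\pm I^2/4$, so $\varepsilon\simeq N^2/4kL$.

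Take the parameters of [2]: $L=1$ cm, a wavelength of 780 nm and a 50-MHz band. These correspond to $kL=8.1\times10^4$ and $\varepsilon=5.2\times10^{-3}$. The leading-order formulas give:

| | Confocal | Five-family |
|---|---|---|
| Highest order $N$ | 41 | $1.7\times10^3$ |
| Modes per family and polarization | $4\times10^2$ | $3\times10^5$ |
| Numerical aperture along $x_1$, $x_2$ | 0.045, 0.045 | 0.16, 0.34 |

The confocal count is of the same order as the estimate in [2]. The five-family modes extend about 2.6 mm from the axis.

These entries are asymptotic estimates and not rigorous bounds at this value of $kL$. At such an aperture, the recursion of section 2.4 must be continued past sixth order, and we have not evaluated the resonant terms that then remain.

### 4.2 Single-mode configuration and tolerances

Changing the length by $\delta L$ changes the Gouy phases by $\delta\theta_i=\tan(\theta_i/2)\,\delta L/L$. Both shifts have the same sign, so the TEM$_{0,0}$ mode separates from the rest of its family. In the five-family cavity, its nearest neighbor in the family is TEM$_{5,0}$. For $L=1$ cm and $\delta L=50$ μm, the two are 39 MHz apart. This is comparable to the splitting obtained with similar travel in [2].

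Degeneracy imposes two conditions, one on each Gouy phase, so manufacturing errors call for a second adjustment. Astigmatic Herriott cells solve the same problem by rotating one mirror [17]. We have not analyzed the aberrations that such a rotation adds.

To first order, a figure error $\delta h$ adds at most $2k\max|\delta h|$ to $\varepsilon$, and a Gouy-phase error adds at most $N\max|\delta\theta_i|$. For the example above, these equal the stated $\varepsilon$ at about 0.3 nm and $3\times10^{-6}$ rad. The figure tolerance is demanding, though it is set by the bandwidth and is the same as for a confocal cavity.

## 5. Prospects for multimode cavity QED

Suppose that a pump is detuned from one family by much more than its width and much less than the spacing between families. All modes up to order $N$ then enter the photon-mediated interaction with nearly the same energy denominator.

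The projector onto a family is $Q^{-1}\sum_{t=0}^{Q-1}(e^{ik}M)^{2t}$. The term $t=0$ should produce a local interaction whose range is set by the numerical aperture. The other terms should produce nonlocal, sign-changing interactions like those of the confocal and 4/7 cavities [4, 18].

Raising $d$ thus trades a constant factor, the weight $1/Q$ of the local term, for a higher power of $kL$ in the number of resolvable sites. No lens is placed in the cavity, so there is no added surface loss and the space around the atoms remains open.

## 6. Conclusion

Two identical astigmatic mirrors can hold a two-dimensional family of Maxwell modes degenerate to any prescribed order beyond the paraxial approximation. The number of degenerate modes then grows with a power of $kL$ arbitrarily close to the largest possible one. The cavity remains tunable to single-mode operation by its length.

The proof assumes perfectly conducting mirrors of exact shape, and it does not track how $C$ grows with $d$. The angle-dependent phase of dielectric coatings and the diffraction loss of the highest modes remain to be assessed before such a cavity is built.

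## Appendix. Mirror coefficients and residual aberration

Set $L=1$. A paraxial ray has $X_i=\sqrt{u_i}\cos\varphi_i$, with $u_i=2I_i\tan(\theta_i/2)$. In terms of the mid-pass phases $\bar\varphi_i=\varphi_i+\theta_i/2$,

$$
\Delta=\sum_iu_i(1-\cos2\bar\varphi_i),\qquad \Sigma_2=\tfrac12\sum_iu_i(1+g_i\cos2\bar\varphi_i).
$$

Brackets now denote averages over both angles.

**Fourth order.** Here $\langle K\rangle=-\langle D_4\rangle$, and (3) gives

$$
\langle D_4+\Sigma_4\rangle=\tfrac1{16}\sum_i(1-2g_i)u_i^2+\tfrac14u_1u_2 .
$$

Using $\langle X_i^4\rangle=3u_i^2/8$ and $\langle X_1^2X_2^2\rangle=u_1u_2/4$, the condition $\langle D_4\rangle=0$ gives the quartic part $h_4$ of (7).

**Sixth order.** The map $\Phi\circ\mathcal R\circ\Phi^{-1}$ is periodic, so all its orbits have the same action as the axial ray. Its generating function is $D+K$, up to eighth order. The mean of $D-1$ along one of these closed orbits is thus minus the mean of $K$.

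Such an orbit satisfies Fermat's condition up to fifth-order errors. It therefore equals a paraxial ray plus the cubic displacement $\delta X$ driven by $F=\partial(\sum D_4)/\partial X$, where the sum runs over passes. The mean of $-K$ is consequently the mean of $D_6+\frac12F\cdot\delta X$.

Summing over the two passes $\nu$ adjacent to a reflection, whose other endpoints are $X^\nu$, we have

$$
F_1=-2\frac{\partial h_4}{\partial X_1}+\sum_\nu\left[\frac{\Delta^\nu X_1}{2}-\frac{(X_1-X_1^\nu)D_2^\nu}{1-g_1}\right].
$$

The fundamental harmonic cancels. The second variation of $\sum D_2$ multiplies a harmonic of frequency $\omega$ in $X_1$ by $2(g_1-\cos\omega)/(1-g_1)$. Hence

$$
\begin{aligned}
F_1&=\sqrt{u_1}\Big[u_1n_1\cos3\varphi_1+u_2\sum_\pm n_{1\pm}\cos(\varphi_1\pm2\varphi_2)\Big],\\
\delta X_1&=-\sqrt{u_1}\Big[u_1e_1\cos3\varphi_1+u_2\sum_\pm e_{1\pm}\cos(\varphi_1\pm2\varphi_2)\Big].
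\end{aligned}
$$

With $\tau_\pm=(\theta_1\pm\theta_2)/2$, the coefficients are

$$
n_1=\frac{(1+g_1)(1+3g_1)}3,\qquad
n_{1\pm}=\pm\frac{\sin\theta_2\cos(\theta_2/2)\cos\tau_\pm}{\sin(\theta_1/2)},
$$

$$
e_1=\frac{1+3g_1}{24g_1},\qquad
e_{1\pm}=\frac{\cos(\theta_2/2)\sin(\theta_1/2)}{4\sin\tau_\pm}.
$$

Exchanging the indices gives $F_2$ and $\delta X_2$. Averaging yields

$$
\begin{aligned}
\langle D_6+\Sigma_6\rangle&=\sum_i\frac{3-2g_i+10g_i^2}{96}u_i^3+\sum_{i\ne j}\frac{5-2g_i+2g_i^2}{32}u_i^2u_j,\\
\tfrac12\langle F\cdot\delta X\rangle&=-\sum_i\frac{(1+g_i)(1+3g_i)^2}{288g_i}u_i^3+\sum_{i\ne j}\frac{(1-g_i)(1+g_i)^2}{16(g_i-g_j)}u_i^2u_j .
\end{aligned}
$$

Equating their sum to $\langle\Sigma_6\rangle=\frac58\sum_i\alpha_iu_i^3+\frac38\sum_{i\ne j}\beta_{ij}u_i^2u_j$ gives (7). As a check, at the irrational phases used in [11], equation (7) reproduces the entries 0.5028, 1.075, 0.3879 and 1.181 of the table computed there.

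**Residual.** For $(\theta_1,\theta_2)=(\pi/5,3\pi/5)$, the only sixth-order resonances are $2\theta_1+\theta_2=\pi$ and $2\theta_2-\theta_1=\pi$.

For the first, put $g=g_1$, so that $g_2=1-2g^2$. Then $e_{1+}=(1-g)/4$, $n_{1+}e_1=n_1e_{1+}$ and $n_{2+}e_{2+}=(1-g^2)/8$. Passing from $\bar\varphi$ to $\varphi$ reverses the sign of the resonant harmonic. The coefficient of $u_1^2u_2\cos(4\varphi_1+2\varphi_2)$ receives three contributions:

- from $D_6+\Sigma_6$, the term $(17+26g-10g^2-28g^3)/192$;
- from $\frac12F\cdot\delta X$, the term $-\frac14(2n_1e_{1+}+n_{2+}e_{2+})=-(1-g^2)(14+24g)/192$;
- from $-\Sigma_6$, the term $-\beta_{12}/16=-[5-2g+2g^2+2(1-g^2)/(2g-1)]/192$.

Their sum is

$$
\frac{g(1-g)^2(1+g)}{24(1-2g)} .
$$

The second resonance gives the same expression with $g=g_2$, multiplying $u_2^2u_1\cos(4\varphi_2-2\varphi_1)$. Substituting $u_i=2I_i\tan(\theta_i/2)$ gives (13).
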